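\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Every irrational number is a sum of two real numbers whose partial quotients diverge and are eventually prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set of positive integers. We prove that if $\sum_{a\in A}1/a=\infty$, then every irrational number is a sum of two real numbers whose partial quotients diverge and eventually lie in $A$. If the series converges, then almost no number is such a sum. The proof replaces thickness and greedy algorithms by a discretized projection theorem, and it applies to products as well.
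\end{abstract}

\section{Introduction}

For a set $A\subseteq\N$ put
\[
G(A):=\Q\cup\{\alpha\in\R\setminus\Q\,:\,a_n(\alpha)\to\infty\text{ and }a_n(\alpha)\in A\text{ for all large }n\},
\]
where $a_1(\alpha),a_2(\alpha),\ldots$ are the partial quotients of $\alpha$. Good \cite{good} showed that $G(\N)$ has Hausdorff dimension $1/2$. For general infinite $A$ the dimension is half the exponent of convergence of $A$, as conjectured by Hirst \cite{hirst} and proved by Wang and Wu \cite{wangwu}. Two copies of $G(A)$ therefore have, at best, just enough dimension to cover the line. Answering a question of Shulga \cite{shulga}, Gayfulin and Nesharim \cite{gn} proved that $G(\N)+G(\N)=\R$. Our main result determines all the sets $A$ for which their theorem holds.

\begin{thm}\label{thm:main}
Let $A\subseteq\N$.
\begin{enumerate}
\item If $\sum_{a\in A}1/a=\infty$, then $G(A)+G(A)=\R$. Moreover, every irrational number is a sum of two irrational elements of $G(A)$.
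\item If $\sum_{a\in A}1/a<\infty$, then $G(A)+G(A)$ has Lebesgue measure zero.
\end{enumerate}
\end{thm}

No regularity is required of $A$. The first part applies to the primes, to the primes in any reduced residue class, and to every set of positive upper density.

The study of such decompositions goes back to Hall \cite{hall}, for partial quotients at most $4$, and to Cusick \cite{cusick}, for partial quotients at least $2$. Astels \cite{astels} treated general sets of partial quotients under a thickness condition. Explicit algorithms were used in \cite{shulga,gn}, and in \cite{ht,st} for restrictions on every second partial quotient. All these arguments need the permitted partial quotients to leave only small gaps. For instance, Shulga's algorithm obtains each partial quotient by rounding, so any large integer may be called for. In the absence of thickness, the results of Moreira \cite{moreira} and of Hochman and Shmerkin \cite{hs} give the dimension of a sumset, and Moreira and Yoccoz \cite{my} find intervals in sums of generic Cantor sets. Neither kind of result decomposes a given number using a given set.

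\subsection{Decompositions along M\"obius maps}

We deduce the first part of Theorem \ref{thm:main} from a more general statement. Call an invertible real $2\times2$ matrix \emph{rational} if it is a real multiple of an integer matrix, and \emph{irrational} otherwise. Matrices act on $\R\cup\{\infty\}$ by M\"obius maps.

\begin{thm}\label{thm:mobius}
Suppose that $A,B\subseteq\N$ satisfy $\sum_{a\in A}1/a=\sum_{b\in B}1/b=\infty$. For every irrational matrix $M$ there are irrational numbers $\beta\in G(A)$ and $\gamma\in G(B)$ with $M\beta=\gamma$.
\end{thm}

The maps $x\mapsto\alpha-x$ and $x\mapsto\alpha/x$ give the following.

\begin{corol}\label{cor:primes}
Every irrational number is a sum, and also a product, of two irrational numbers whose partial quotients tend to infinity and are prime with finitely many exceptions.
\end{corol}

On a suitable interval no exceptions are needed.

\begin{thm}\label{thm:interval}
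If $\sum_{a\in A}1/a=\infty$, then there is a nonempty open interval in which every irrational number equals $[0;b_1,b_2,\ldots]+[0;c_1,c_2,\ldots]$, where $b_n,c_n\in A$ for all $n\geq1$ and $b_n,c_n\to\infty$.
\end{thm}

\begin{remark}
Irrationality cannot be dropped from Theorem \ref{thm:mobius}, Corollary \ref{cor:primes} or Theorem \ref{thm:interval}; see Lemma \ref{lem:rational}. Also, our proof gives no rate of divergence, whereas \cite{gn} obtains a linear rate for $A=\N$.
\end{remark}

Instead of following one attempt at a decomposition, we follow a large weighted collection of attempts. After finitely many partial quotients of $\beta$ and $\gamma$ have been chosen, the equation $M\beta=\gamma$ becomes an equation of the same form between the tails, with a new matrix. This renormalization is in the spirit of \cite{my}. Kaufman's proof of Marstrand's theorem \cite{kaufman} shows that the matrices at which the collection can suffer a serious loss form a set of less than full dimension (Section \ref{sec:basic}). We then show that the collection gives little weight to any such set (Section \ref{sec:paths}). The scheme of a closing lemma, a dimension increment and an $L^2$ estimate is borrowed from \cite{bg,lm,bh}, and the increment uses a theorem of B\'enard and He \cite{bh}.

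Two features separate our problem from the random walks of \cite{bh}. The available steps depend on the current matrix, and the total weight is not conserved: it can grow exponentially near a rational matrix. We suppress this growth in Section \ref{sec:growth} by inserting rare, very large partial quotients into $\gamma$. The decomposition is constructed in Section \ref{sec:construction}, and the negative results are proved in Section \ref{sec:negative}.

\section{Basic properties of continued fractions and their matrices}\label{sec:basic}

Standard facts on continued fractions can be found in \cite{khinchin}. Let $\cG$ be the group of real $2\times2$ matrices of determinant $\pm1$, and let $\Gamma=\mathrm{GL}_2(\Z)$. Distances and balls in $\cG$ refer to the operator norm. The \emph{size} of $M\in\cG$ is $\sz{M}:=2\log\|M\|$. This is the hyperbolic distance from $i$ to $Mi$, for the isometric action of $\cG$ on the upper half-plane.

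A \emph{word} is a finite, possibly empty, sequence $I=(a_1,\ldots,a_k)$ of positive integers, called its letters. Put
\[
g_I:=\mat011{a_1}\cdots\mat011{a_k}=\mat{p_{k-1}}{p_k}{q_{k-1}}{q_k},\qquad q_I:=q_k,\qquad x_I:=g_I(0)=\frac{p_k}{q_k},
\]
and $\sz{I}:=\sz{g_I}$. The matrix $g_I$ determines $I$, and the interval $g_I[0,1]$ has length $\asymp e^{-\sz I}$. Since $q_I\leq\|g_I\|\leq2q_I$ and $q_{IJ}\geq q_Iq_J$,
\begin{equation}\label{eq:additive}
\sz I+\sz J-3\leq\sz{IJ}\leq\sz I+\sz J.
\end{equation}
For a real matrix $M=(m_{ij})$ and words $I,J$, define
\[
M[I,J]:=g_J^{-1}Mg_I,\qquad \Phi_M(x,y):=m_{11}x+m_{12}-y(m_{21}x+m_{22}).
\]
For $M\in\cG$, the equation $Mx=y$ is equivalent to $\Phi_M(x,y)=0$. As $\Phi_M(x,y)$ is the determinant of the vectors $M(x,1)^T$ and $(y,1)^T$, we have
\begin{equation}\label{eq:phi}
|\Phi_{M[I,J]}(x,y)|\asymp e^{(\sz I+\sz J)/2}\,|\Phi_M(g_Ix,g_Jy)|\qquad(0\leq x,y\leq1),
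\end{equation}
with absolute constants. The \emph{rectangle} of $(I,J)$ is $g_I[0,1]\times g_J[0,1]$.

\begin{defn}
A \emph{move} of length $n$ from $M\in\cG$, with constant $C$, is a pair of words $(I,J)$ such that $\sz M\leq C$, $\sz{M[I,J]}\leq C$ and $|\sz I-n|\leq C$. The move \emph{ends} at $M[I,J]$.
\end{defn}

\begin{convention}
Implied constants may depend on $C$ and on the codes introduced in Section \ref{sec:growth}. They do not depend on the matrices, words or lengths involved.
\end{convention}

A move of length $n$ also satisfies $\sz J=n+O(1)$. Hence the linear map $N\mapsto N[I,J]$ and its inverse have norm $O(e^n)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item\label{it:bounded} Let $\sz M\leq C$ and $\sz I,\sz J=n+O(1)$. If $|\Phi_M|\ll e^{-n}$ at one point of the rectangle of $(I,J)$, then $\|M[I,J]\|\ll1$. Conversely, the latter bound gives $|\Phi_M|\ll e^{-n}$ on the whole rectangle. In particular, if $(I,J)$ is a move from $M$ and $I',J'$ are prefixes with $\sz{I'}=\sz{J'}+O(1)$, then $\|M[I',J']\|\ll1$.
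\item\label{it:count} An interval of length $e^{-n}$ contains $x_I$ for $O(1)$ words $I$ of size at most $n+C$, and for $O(1)$ moves $(I,J)$ of length $n$ from a given matrix.
\item\label{it:bad} If the letters of $I$ are at most $C$, then $\|z\|\,\|g_I^{-1}z\|\gg\|g_I\|$ for all nonzero $z\in\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part follows from \eqref{eq:phi}, because $\Phi_M$ is Lipschitz and $\|N\|\asymp\max_{[0,1]^2}|\Phi_N|$.

Distinct fractions with denominators $O(e^{n/2})$ are $\gg e^{-n}$ apart, and each comes from at most two words. If $(I,J)$ and $(I,J')$ are moves from $M$, then $g_J^{-1}g_{J'}=M[I,J]M[I,J']^{-1}$ is a bounded element of $\Gamma$. This gives the second part.

The third part is trivial if $\|z\|\geq q_I$. Otherwise, note that one coordinate of $g_I^{-1}z$ is $\pm q_I(z_1-x_Iz_2)$, and that $|z_1-x_Iz_2|\geq1/((C+2)\|z\|)$ by the best approximation property of convergents.
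\end{proof}

Given a probability measure $\lambda$ on $[0,1]^2$, write
\[
F_r(N):=r^{-1}\lambda\{|\Phi_N|\leq r\}.
\]

\begin{lem}\label{lem:average}
Let $0<r'\leq r<1$ and $0<\sigma<1$, and consider matrices $N\in\cG$ with $\sz N\leq C$.
\begin{enumerate}
\item\label{it:first} Those with $F_r(N)\geq Y$ are covered by $O(r^{-3}/Y)$ balls of radius $r$.
\item\label{it:second} If $\lambda(B(z,\rho))\ll\rho^{1+\sigma}$ for all $z$ and $\rho$, then those with
\begin{equation}\label{eq:loss}
F_r(N)>6F_{r'}(N)+r^{\sigma/8}
\end{equation}
are covered by $O(r^{\sigma/4}(r')^{-3})$ balls of radius $r'$.
\end{enumerate}
\end{lem}

\begin{proof}
We integrate over a fixed large ball in the space $\R^4$ of all matrices. As a function of $-m_{12}$, the quantity $F_r$ is the convolution of $r^{-1}\mathbf 1_{[-r,r]}$ with the image $\lambda'$ of $\lambda$ under $(x,y)\mapsto m_{11}x-m_{21}xy-m_{22}y$. Thus $\int F_{3r}\ll1$. The average of $|\widehat{\lambda'}(\xi)|^2$ over a standard Gaussian vector $(m_{11},m_{21},m_{22})$ is at most
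\[
\iint e^{-\xi^2\|z-z'\|^2/2}\,d\lambda(z)\,d\lambda(z').
\]
Under the hypothesis of the second part this is $\ll\min(1,|\xi|^{-1-\sigma})$, and Plancherel's theorem gives
\[
\int|F_{3r}-F_{r'/2}|^2\ll\int_\R(r|\xi|)^{\sigma/2}\min(1,|\xi|^{-1-\sigma})\,d\xi\ll r^{\sigma/2}.
\]
Attach to $N$ the tube of radius $cr'$ around $\{tN:1\leq t\leq2\}$, where $c$ is a small constant. It has volume $\gg(r')^3$, and $r'$-separated matrices have disjoint tubes. On the tube, $F_{3r}\geq F_r(N)/3$ and $F_{r'/2}\leq2F_{r'}(N)$. Both parts now follow from Chebyshev's inequality, taking $r'=r$ for the first.
\end{proof}

\section{Paths and their endpoints}\label{sec:paths}

The aim of this section is to show that long moves from a matrix which is not too close to a rational one have well spread endpoints. For an integer $\ell\geq1$ put
\[
\cQ_\ell:=\bigl\{P/\sqrt{|\det P|}\,:\,P\text{ an integer matrix},\ 0<|\det P|\leq e^{7\ell}\bigr\},
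\]
and let $d_\ell(M)$ be the distance from $M$ to $\cQ_\ell$. Two nonproportional integer matrices span a parallelogram of area at least $1$ in $\R^4$, so distinct points of $\cQ_\ell$ in a bounded set are $\gg e^{-7\ell}$ apart. Since $\Gamma\cQ_\ell\Gamma=\cQ_\ell$, a move of length $m$ changes $d_\ell$ by a factor of at most $O(e^m)$ in either direction. We call such a move \emph{$\ell$-exceptional} if
\[
d_\ell(M[I,J])<\min\bigl(e^{m/2}d_\ell(M),\,e^{-10\ell}\bigr).
\]

\begin{lem}\label{lem:repulsion}
Let $\ell\geq m$, with $m$ large in terms of $C$. For the $\ell$-exceptional moves $(I,J)$ of length $m$ from a given $M$, the numbers $x_I$ lie in $O(1)$ intervals of length $e^{-m/4}$.
\end{lem}

\begin{proof}
Write a point of $\cQ_\ell$ nearest to $M[I,J]$ as $N[I,J]$, with $N\in\cQ_\ell$. Then $\|M-N\|\ll e^{-9\ell}$. So $N$ is the unique point of $\cQ_\ell$ nearest to $M$, and it does not depend on the move. The matrix $X=N^{-1}M-1$ satisfies
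\[
\|X\|\asymp d_\ell(M)>0,\qquad\|g_I^{-1}Xg_I\|\asymp d_\ell(M[I,J])\ll e^{m/2}\|X\|.
\]
By \eqref{eq:phi}, $|\Phi_X(x_I,x_I)|\ll e^{-m/2}\|X\|$. Since $\det(1+X)=1$, the trace of $X$ is $O(\|X\|^2)$. Therefore the polynomial
\[
\Phi_X(x,x)=X_{12}+(X_{11}-X_{22})x-X_{21}x^2
\]
has a coefficient of absolute value $\gg\|X\|$. The subset of $[0,1]$ on which it is $O(e^{-m/2}\|X\|)$ consists of at most two intervals of length $O(e^{-m/4})$.
\end{proof}

\begin{lem}\label{lem:closing}
Let $\ell$ be large in terms of $C$, and let $d_\ell(M)\geq e^{-10\ell}$. Among the moves of length $\ell$ from $M$ with letters at most $C$, only $O(\ell)$ end in any given ball of radius $e^{-14\ell}$.
\end{lem}

\begin{proof}
Fix one such move $(I,J)$. For every such move $(I',J')$ put $u=g_{I'}g_I^{-1}$ and $v=g_{J'}g_J^{-1}$. Then
\[
\|Mu-vM\|=\|g_{J'}(M[I',J']-M[I,J])g_I^{-1}\|\ll e^{-13\ell}.
\]
The equations $Xu=vX$ form a linear system in $X\in\R^4$ with integer coefficients $O(e^\ell)$. Let $k$ be its rank and $V$ its solution space. The singular values of a subsystem of $k$ independent equations are $O(e^\ell)$, and their product is at least $1$. Hence $M$ lies within $O(e^{(k-14)\ell})$ of $V$. It follows that $k\leq3$, and that $V$ contains an invertible matrix $X_0=M+O(e^{-11\ell})$. If $k=3$, then $V$ is spanned by an integer matrix with entries $O(e^{3\ell})$. This gives $d_\ell(M)\ll e^{-11\ell}$, a contradiction.

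Thus $\dim V\geq2$. All the matrices $u$ commute with $X_0^{-1}V$, which contains a nonscalar matrix. Unless they all equal $\pm1$, they therefore lie in the unit group of an order in a two-dimensional $\Q$-algebra. There are three possibilities. The group may have at most six elements. It may consist of the matrices $\pm u_0^j$, where $u_0$ has spectral radius at least $(1+\sqrt5)/2$, and then $O(\ell)$ of its elements have norm $O(e^\ell)$. Finally, it may consist of the maps $w\mapsto\pm(w+j\det(z,w)z)$, where $j\in\Z$ and $z\in\Z^2$ is a fixed primitive vector. In this case
\[
|j|\,\|z\|\,\|g_I^{-1}z\|=\|g_{I'}\mp g_I\|\ll\|g_I\|,
\]
and $j=O(1)$ by Lemma \ref{lem:basic}(\ref{it:bad}). So there are $O(\ell)$ choices of $I'$, each with $O(1)$ choices of $J'$.
\end{proof}

\begin{defn}\label{def:family}
A \emph{family} of length $n$ from $M$, with constant $C$, is a finite set $\cP$ of pairs of words with letters at most $C$, called \emph{paths}, together with the following data.

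Each path $(I,J)$ has a chosen nondecreasing sequence of prefixes $(I_t,J_t)$, $t=0,\ldots,n$, going from the empty pair to $(I,J)$. Its \emph{state} at time $t$ is $M_t=M[I_t,J_t]$. For $s<t$, the pair of words added between times $s$ and $t$ is called a \emph{segment}. It is required to be a move of length $t-s$ from $M_s$ with constant $C$.

The set $\cP_{s,t}$ of all segments between times $s$ and $t$ carries a positive weight function, and weights multiply when adjacent segments of a path are joined.

The family is \emph{$(\sigma,\eps)$-regular} if the following hold for all $s<t$.
\begin{enumerate}
\item[(R1)] Every element of $\cP_{s,t}$ has weight at most $Ce^{-\sigma(t-s)}$.
\item[(R2)] If $\sz N\leq C+1$, then the pairs $(I,J)\in\cP_{s,t}$ with $\sz{g_J^{-1}Ng_I}\leq C+1$ have total weight at most $e^{\eps n}$, and so do those with $\sz{g_JNg_I^{-1}}\leq C+1$.
\end{enumerate}
\end{defn}

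Two consequences will be used repeatedly. First, a path is determined by its segments. So by (R2), summing over the unrestricted beginning or end of a path costs a factor of at most $e^{\eps n}$. Second, Lemma \ref{lem:basic}(\ref{it:count}) and (R1) give the following for integers $0\leq u\leq t-s$.
\begin{itemize}
\item[$(*)$] The segments $(I,J)\in\cP_{s,t}$ which start at a given state and have $x_I$ in a given interval of length $e^{-u}$ all begin with one of $O(1)$ segments of length $u$, each of weight $O(e^{-\sigma u})$.
\end{itemize}

\begin{prop}\label{prop:spread}
For all $\sigma,\eta\in(0,1)$ there are $\eps>0$ and $0<\theta\leq1/100$ such that the following holds for every $C$ and all $n$ large in terms of $\sigma,\eta,C$. Let $\cP$ be a $(\sigma,\eps)$-regular family of length $n$ from $M$ with constant $C$, and suppose that
\begin{equation}\label{eq:dioph}
d_{\lfloor n/100\rfloor}(M)\geq e^{-n/5}.
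\end{equation}
If $\theta n/4\leq h\leq\theta n$ and $E\subseteq\cG$ is covered by $e^{(3-\eta)h}$ balls of radius $e^{-h}$, then the paths ending in $E$ have total weight at most $e^{-\eps n}$.
\end{prop}

The proposition remains true when $\eps$ is decreased. Its proof uses the multislicing theorem of B\'enard and He, which extends Bourgain's projection theorem \cite{bourgain}. We state the version for measures from \cite[Section 2]{bh}, in the case of linear charts, full flags in $\R^3$, and the scales $\delta^{1/2},\delta^{3/4},\delta$. For a subspace $V$, let $V(r)$ be the ball of radius $r$ about $0$ in $V$.

\begin{thm}[B\'enard--He]\label{thm:bh}
For every $\kappa\in(0,1)$ there is $\zeta\in(0,\kappa)$ such that the following holds for all small $\delta>0$. Let $\omega$ be a probability measure on the flags $V_1\subset V_2\subset\R^3$, where $\dim V_j=j$. Let $\nu$ be a measure of mass at most $1$ on the unit ball, and let $\kappa\leq D\leq3-\kappa$. Suppose that
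\[
\omega\{\angle(V_j,W)\leq r\}\leq\delta^{-\zeta}r^\kappa\quad\text{and}\quad\nu(B(z,r))\leq\delta^{-\zeta}r^D
\]
for $\delta\leq r\leq1$, $j=1,2$, all subspaces $W$ of dimension $3-j$, and all $z$. Then, for every flag outside a set of $\omega$-measure at most $\delta^\zeta$, one can delete a set of $\nu$-measure at most $\delta^\zeta$ so that every translate of the box
\[
V_1(\delta^{1/2})+V_2(\delta^{3/4})+\R^3(\delta)
\]
has remaining measure at most $\delta^{3D/4+\zeta}$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Take $\kappa=\min(\sigma/15,\eta)$, the corresponding $\zeta$, and $\theta=2^{-\lceil3/\zeta\rceil}/100$. Suppose that no $\eps$ works. Then there is a sequence of counterexamples with $\eps\to0$, in which $n$ is as large as we please in terms of $C$. We may thus assume that all constants depending on $C$ are $e^{o(n)}$. Write $X\lesssim Y$ for $X\leq e^{o(n)}Y$. Call a set of paths \emph{negligible} if its weight is eventually at most $e^{-cn}$, with $c>0$ fixed along the sequence.

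Let $S(D,\tau,\vartheta)$ be the following assertion. For each fixed $\vartheta'>0$, the paths with $M_t\in E$ are negligible, uniformly over $\tau n\leq t\leq n$, over $\vartheta'n\leq h\leq\vartheta n$, and over sets $E$ covered by $e^{Dh}$ balls of radius $e^{-h}$. We will prove $S(\sigma/15,1/2,1/100)$, and also
\begin{equation}\label{eq:increment}
S(D,\tau,\vartheta)\Longrightarrow S(D+\zeta,\tau+\vartheta,\vartheta/2)\qquad(\kappa\leq D\leq3-\kappa).
\end{equation}
After at most $\lceil3/\zeta\rceil$ applications we have $D\geq3-\eta$, $\tau<1$ and $\vartheta\geq\theta$. This contradicts the choice of the sequence.

\medskip\noindent\emph{Step 1: the initial dimension.}
Let $t\geq n/2$ and $h\leq n/100$, and put $\ell=\lfloor h/14\rfloor$. Let $t_0$ be the remainder of $t$ modulo $\ell$. By \eqref{eq:dioph}, $d_\ell(M_{t_0})\gg e^{-n/5-\ell}$. Divide the time from $t_0$ to $t-\ell$ into boundedly many steps of length $\ell$. By Lemma \ref{lem:repulsion} and $(*)$, the paths with an $\ell$-exceptional step have weight $\lesssim e^{-\sigma\ell/4}$. On every other path,
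\[
d_\ell(M_{t-\ell})\geq\min\bigl(e^{n/4-\ell}d_\ell(M_{t_0}),\,e^{-10\ell}\bigr)=e^{-10\ell}.
\]
By Lemma \ref{lem:closing} and (R1), those of these paths which have $M_t\in E$ have weight $\lesssim e^{\sigma h/15-\sigma\ell}$. This proves $S(\sigma/15,1/2,1/100)$.

\medskip\noindent\emph{Step 2: localization.}
We turn to \eqref{eq:increment}. Let $t\geq(\tau+\vartheta)n$ and $h\leq\vartheta n/2$. Put $m=\lfloor h/3\rfloor$, $s=t-m$ and $\delta=e^{-4m}$. Place the weight of each segment in $\cP_{0,s}$ at its endpoint. This gives a measure $\nu$ on $\cG$ of mass $\lesssim1$.

For each integer $u\in[2m,4m]$, the points $N$ with $\nu(B(N,e^{-u}))>e^{\zeta m-Du}$ are covered by $\lesssim e^{Du-\zeta m}$ balls of radius $e^{-u}$. By $S(D,\tau,\vartheta)$, the paths for which $M_s$ is such a point are negligible. We discard these paths and remove these points from $\nu$. Now
\begin{equation}\label{eq:frostman}
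\nu(B(N,r))\ll e^{\zeta m}r^D\qquad(\delta\leq r\leq\delta^{1/2}).
\end{equation}
A grid in $\R^4$ of side $e^{-2m}$ divides $\{N\in\cG:\sz N\leq C\}$ into $O(e^{6m})$ cells. In each cell $\Xi$ fix a point $N_0$. The trace-free part of $N_0^{-1}N$ is a bi-Lipschitz coordinate on $\Xi$, with values in $\mathfrak{sl}_2(\R)\cong\R^3$. For $x\in[0,1]$ consider the flag
\[
V_1(x)=\R\mat x{-x^2}1{-x},\qquad V_2(x)=\{X\in\mathfrak{sl}_2(\R):\Phi_X(x,x)=0\}.
\]
If $\sz I=m+O(1)$, then
\begin{equation}\label{eq:box}
\{X\in\mathfrak{sl}_2(\R):\|g_I^{-1}Xg_I\|\ll e^{-3m}\}
\end{equation}
is covered by $O(1)$ translates of the box of Theorem \ref{thm:bh} for the flag at $x_I$. This is read off from the factorization
\[
g_I=\mat{x_I}110\mat{q_k}00{1/q_k}\mat{q_{k-1}/q_k}1{\pm1}0,\qquad q_k^2\asymp e^m.
\]

\medskip\noindent\emph{Step 3: applying Theorem \ref{thm:bh} in one cell.}
Consider the segments $(I,J)\in\cP_{s,t}$ of paths with $M_s\in\Xi$. Place the weight of each at $x_I$, add Lebesgue measure on $[0,1]$, and normalize to obtain a probability measure $\omega$. Replacing $M_s$ by $N_0$ changes the states up to time $t$ by $O(e^{-m})$. So (R2) and the proof of $(*)$ apply with $N_0$ as the starting point. They show that the normalizing factor lies between $1$ and $e^{o(n)}$, and that an interval of length $r$ has $\omega$-measure $\lesssim\max(r,e^{-m})^\sigma$.

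For fixed $W$, the angle $\angle(V_j(x),W)$ is comparable to the absolute value of a polynomial in $x$ of degree at most two and norm one. It is therefore at most $r$ only on two intervals of length $O(\sqrt r)$. Consequently
\[
\omega\{x:\angle(V_j(x),W)\leq r\}\lesssim r^{\sigma/4}\qquad(\delta\leq r\leq1),
\]
which gives the hypothesis on the flags.

The mass $\nu(\Xi)$ may be much smaller than the error $\delta^\zeta$ in Theorem \ref{thm:bh}, so we apply the theorem to many copies of the cell at once. Assume $\nu(\Xi)>0$. Put disjoint translates of $\nu|_\Xi$ at the points of a cubic grid of spacing $\asymp K^{-1/3}$ in the unit ball, where the number of copies satisfies
\[
K\asymp\min(\nu(\Xi)^{-1},e^{6m}),\qquad K\nu(\Xi)\leq1.
\]
The resulting measure satisfies \eqref{eq:frostman}. It gives a ball of radius $r\in[\delta^{1/2},1]$ a mass $\ll\nu(\Xi)(1+Kr^3)\ll e^{\zeta m}r^D$. So Theorem \ref{thm:bh} applies. For each flag covered by its conclusion, select a copy from which the least mass is deleted. We conclude that for all $x$ outside a set of $\omega$-measure at most $\delta^\zeta$ there is $\Xi_x\subseteq\Xi$ with
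\[
\nu(\Xi_x)\leq\delta^\zeta/K\ll\delta^\zeta(\nu(\Xi)+e^{-6m}),
\]
such that $\nu|_{\Xi\setminus\Xi_x}$ gives mass at most $\delta^{3D/4+\zeta}$ to every box for the flag at $x$.

Discard a path with $M_s\in\Xi$ and segment $(I,J)$ if $x_I$ lies in the excluded set, or if $M_s\in\Xi_{x_I}$. Summing over the cells, the discarded weight is $\lesssim\delta^\zeta$, which is negligible.

\medskip\noindent\emph{Step 4: the gain.}
Consider the remaining paths with $M_t$ in a given ball of radius $e^{-3m}$. By the second half of (R2), applied at one of these states, their segments $(I,J)\in\cP_{s,t}$ have total weight $\lesssim1$. For a fixed segment, the states $M_s$ lie in a set of diameter $O(e^{-2m})$, hence in $O(1)$ cells. If $N_1,N_2$ are two of them in one cell, then
\[
g_I^{-1}N_0^{-1}(N_1-N_2)g_I=N_0[I,J]^{-1}(N_1[I,J]-N_2[I,J])=O(e^{-3m}),
\]
so the difference of their coordinates lies in \eqref{eq:box}. The paths in question therefore have weight $\lesssim\delta^{3D/4+\zeta}\lesssim e^{-(D+4\zeta/3)h}$. Summing over $e^{(D+\zeta)h}$ balls proves \eqref{eq:increment}.
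\end{proof}

\section{Growth rate of the weights}\label{sec:growth}

We now construct weights for which (R2) holds with $\eps$ as small as we wish.

\begin{defn}
Let $0<\sigma<1$. A \emph{$\sigma$-code} over $A$ is a finite set $\cC$ of words with letters in $A$, all having the same positive number of letters, with positive probabilities $\pi(I)$ which sum to $1$ and satisfy
\begin{equation}\label{eq:code}
\pi(I)<e^{-(1+\sigma)\sz I/2}\qquad(I\in\cC).
\end{equation}
We extend $\pi$ multiplicatively to the set $\cC^*$ of concatenations of words of $\cC$.
\end{defn}

If $\sum_{a\in A}1/a=\infty$, then $A$ carries a $\sigma$-code for all small $\sigma$. Indeed, $\|g_{(a)}\|\leq2a$, so $\sum\|g_{(a)}\|^{-1-\sigma}>1$ over a suitable finite subset of $A$, and we can normalize the terms of this sum. This is the only way in which divergence of the series is used.

Let $\cC,\cD$ be $\sigma$-codes. We give a move $(I,J)\in\cC^*\times\cD^*$ of length $n$ the weight
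\[
e^n\pi(I)\pi(J)\ll e^{-\sigma n}.
\]
The moves of length $n$ from $M$ form a family, with a larger constant. To see this, for $0<t<n$ take the shortest prefixes in $\cC^*$ and $\cD^*$ of size at least $t$, or the whole word if there is none, and apply \eqref{eq:additive} and Lemma \ref{lem:basic}(\ref{it:bounded}). Let $Z_n(M,C)$ be the total weight of these moves, and put
\[
\Lambda^+:=\sup_C\,\limsup_{n\to\infty}\frac1n\log\sup_MZ_n(M,C)\leq1.
\]
Reversing all the words gives another pair of $\sigma$-codes, since reversal $I\mapsto\bar I$ transposes $g_I$. Let $\Lambda^-$ be the same quantity for the reversed codes, and put $\Lambda(\cC,\cD):=\max(\Lambda^+,\Lambda^-)$. The identity $(g_JNg_I^{-1})^{-T}=N^{-T}[\bar I,\bar J]$ shows that $\Lambda^-$ controls the moves which end at a given matrix. Thus, for every fixed constant,
\begin{equation}\label{eq:upper}
\begin{gathered}
\text{the moves of length $n$ from, or ending at, a given matrix}\\
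\text{have total weight at most }e^{\Lambda n+o(n)}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:codes}
Suppose that $A$ and $B$ carry $\sigma$-codes and that $B$ is infinite. For every $\eps>0$ there are $\sigma$-codes $\cC$ over $A$ and $\cD$ over $B$ with $\Lambda(\cC,\cD)<\eps$.
\end{prop}

We first show that a positive growth rate can be approached only near rational matrices.

\begin{lem}\label{lem:margulis}
Let $\Lambda=\Lambda(\cC,\cD)\geq\Lambda_0>0$. There is $\kappa>0$, depending only on $\sigma$ and $\Lambda_0$, such that for every $C$, every sufficiently large $\ell$, and all $T$ and $M\notin\cQ_\ell$,
\[
Z_T(M,C)\ll_\ell d_\ell(M)^{-\kappa}e^{(\Lambda-\kappa/3)T}.
\]
\end{lem}

\begin{proof}
We use $V=d_\ell^{-\kappa}$ as a Margulis function, in the manner of \cite{emm}. Let $\eps,\theta$ be given by Proposition \ref{prop:spread} for $\eta=\Lambda_0/3$, and put
\[
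\kappa=\min(\sigma/8,\ \eps/10,\ \Lambda_0\theta/20).
\]
Regard the moves counted by $Z_T(M,C)$ as a family with constant $C_1$, and multiply the weight of each segment of length $m$ by $e^{-\Lambda m}$. Consider the segments which start at a given time from a given state $N$.

Suppose first that $d_\ell(N)<e^{-20\ell}$, and take segments of length $\ell$. By \eqref{eq:upper} their total weight is at most $e^{o(\ell)}$. Those which are not $\ell$-exceptional multiply $V$ by at most $e^{-\kappa\ell/2}$. The others multiply $V$ by $O(e^{\kappa\ell})$, and have weight at most $e^{-\sigma\ell/4+o(\ell)}$ by Lemma \ref{lem:repulsion} and $(*)$. So the weighted sum of $V$ over the endpoints is at most $e^{-\kappa\ell/3}V(N)$.

Suppose next that $d_\ell(N)\geq e^{-20\ell}$. Put $n=100\ell$, $h=\lfloor\theta n\rfloor$ and $L=n+h$, and let
\[
E=\{N':Z_h(N',C_1)\geq e^{\Lambda h/2}\}.
\]
Let $\lambda$ be the law of a pair of continued fractions formed from independent random words of $\cC$ and of $\cD$. An infinite sequence has $O(1)$ prefixes of size $h+O(1)$. Hence Lemma \ref{lem:basic}(\ref{it:bounded}) gives $Z_h(N',C_1)\ll F_r(N')$ for some $r\asymp e^{-h}$. By Lemma \ref{lem:average}(\ref{it:first}), $E$ is covered by $e^{(3-\eta)h}$ balls of radius $e^{-h}$.

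By \eqref{eq:upper}, the segments of length $n$ from $N$ form a $(\sigma,\eps)$-regular family, and Proposition \ref{prop:spread} applies to it. Split the segments of length $L$ according to whether they are in $E$ after time $n$. Their total weight is at most
\[
e^{o(\ell)}\bigl(e^{-\eps n}+e^{-\Lambda_0h/2}\bigr)\leq e^{-3\kappa L}.
\]
Each multiplies $V$ by $O(e^{\kappa L})$. So the weighted sum of $V$ over the endpoints is at most $e^{-\kappa L}V(N)$.

Apply these two estimates repeatedly until less than $L$ units of time remain. Since $V\gg1$ on bounded sets, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codes}]
Suppose that the infimum $\Lambda_0$ of $\Lambda(\cC,\cD)$ is positive. Take $\kappa$ from Lemma \ref{lem:margulis}, and a pair of codes with $\Lambda=\Lambda(\cC,\cD)<\Lambda_0+\kappa/6$. For $b\in B$ and $k\geq1$ define
\[
\cD':=\{J_1\cdots J_k\,b:J_1,\ldots,J_k\in\cD\},
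\]
with probabilities $\pi(J_1)\cdots\pi(J_k)$. We call the appended letter a \emph{marker}. As \eqref{eq:code} is strict, $\cD'$ is a $\sigma$-code when $k$ is large in terms of $b$. We will choose $b$ and then $k$ so that $\Lambda(\cC,\cD')\leq\Lambda-\kappa/6$, which is a contradiction.

Let $(I,J)\in\cC^*\times(\cD')^*$ be a move of length $T$ from $M$, with any constant $C$. The geodesic segments from $i$ to $g_Ji$ and from $Mi$ to $Mg_Ii$ have corresponding endpoints at distance at most $C$. So they run within distance $1$ of each other, apart from end pieces of length $O_C(1)$. By \eqref{eq:additive}, the points $g_{J'}i$ and $Mg_{I'}i$ given by prefixes lie within an absolute distance of the respective segments. The points with $I'\in\cC^*$ occur with gaps bounded in terms of $\cC$. Therefore, for each prefix $J'$ away from the ends, there is a prefix $I'\in\cC^*$ with
\[
\sz{M[I',J']}\leq C_0,
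\]
where $C_0\geq1$ depends on $\cC$ alone. Fix $\ell$ for which Lemma \ref{lem:margulis} holds with the constant $C_0$, both for $(\cC,\cD)$ and for the reversed pair.

Cut $J$ just before and just after every marker away from the ends, and cut $I$ at the matching prefixes. For large $b$ and $k$ these cuts occur in the same order. The move splits into two end pieces, the pieces belonging to the markers, and moves for $(\cC,\cD)$ with constant $C_0$ between the markers. Denote the lengths of the latter by $T_1,\ldots,T_v$. They are at least $k/2$ when $k$ is large.

We claim that if $b$ is large in terms of $\ell$ and $\cC$, then each of these $v$ moves starts at a matrix with $d_\ell\gg_b1$. Write $J=J'bJ''$, where the displayed marker precedes the move in question. The isometry $\mat0110g_{J'}^{-1}$ sends $i$ to a point with real part at most $0$, and $g_Ji$ to a point with real part at least $b$. It sends $g_{J'}i$ and $g_{J'b}i$ to $i$ and $b+i$. So the image of our geodesic passes over $b/2$ at a height $\asymp b$, and the cusp $\infty$ corresponds to the vector $g_{J'}e_2$, where $e_2=(0,1)^T$. Choose a prefix $I'\in\cC^*$ matching this point of the geodesic. Then $N=M[I',J']$ satisfies
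\[
\sz N\ll\log b,\qquad\|N^{-1}e_2\|=\|(Mg_{I'})^{-1}g_{J'}e_2\|\ll b^{-1/2},
\]
with constants depending only on $\cC$. The number $\|N^{-1}e_2\|$ is the length of the first row of $N$, whereas every row of a matrix in $\cQ_\ell$ has length at least $e^{-7\ell/2}$. Hence $d_\ell(N)\geq e^{-7\ell/2}/2$ for large $b$. The starting matrix of the move is obtained from $N$ by multiplying on both sides by elements of $\Gamma$ of size $O(\log b)$. This proves the claim, and we fix $b$.

There are $O_{C,b,k}(1)$ choices for the end pieces, and $O_b(1)$ choices for each marker piece. By \eqref{eq:additive}, $T=\sum T_j+O_b(v)+O_{C,b,k}(1)$. Summing over the pieces in turn with Lemma \ref{lem:margulis}, we bound the total weight of all the moves by
\[
O_{C,b,k}(1)\,e^{(\Lambda-\kappa/6)T}\sum_{v\geq0}\Bigl(K\sum_{t\geq k/2}e^{-\kappa t/6}\Bigr)^v,
\]
where $K$ depends neither on $k$ nor on $C$. The series converges when $k$ is large. The same argument applies to the reversed codes, in which markers again alternate with blocks of $k$ words. Hence $\Lambda(\cC,\cD')\leq\Lambda-\kappa/6$.
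\end{proof}

\section{Divergent decomposition}\label{sec:construction}

Throughout this section $\sum_{a\in A}1/a=\sum_{b\in B}1/b=\infty$. Theorems \ref{thm:mobius} and \ref{thm:interval} will both follow from a local statement.

\begin{prop}\label{prop:open}
There is an open set $U\subseteq\mathrm{SL}_2(\R)$, containing a matrix which acts as $x\mapsto sx+t$ with $s>1$, with the following property. For every irrational $M\in U$ there are irrational $x,y\in(0,1)$ with $Mx=y$, whose partial quotients tend to infinity and all lie in $A$ and $B$ respectively.
\end{prop}

Split $A$ into disjoint sets $A_1,A_2,\ldots$, each with a divergent sum of reciprocals, and split $B$ in the same way. Choose a decreasing sequence $\sigma_k$ such that $A_k$ and $B_k$ carry $\sigma_k$-codes. Let $\eps_k\leq\sigma_k/40$ and $\theta_k$ be given by Proposition \ref{prop:spread} for $\sigma=\sigma_k$ and $\eta=\sigma_k/10$. Put $R_k=\lceil4/\theta_k\rceil\geq400$. By Proposition \ref{prop:codes}, there are $\sigma_k$-codes $\cC_k$ over $A_k$ and $\cD_k$ over $B_k$ with
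\begin{equation}\label{eq:choice}
\Lambda(\cC_k,\cD_k)<\min\Bigl(\frac{\eps_k}{10R_k},\frac{\eps_{k+1}}{10R_{k+1}}\Bigr).
\end{equation}

Let $M$ lie in a fixed bounded subset of $\cG$. We build pairs of words in rounds $j=0,1,\ldots$, starting from the empty pair, which forms generation $0$. Round $j$ has an integer length $h_j$, uses the codes of index $k_j$, and produces generation $j+1$. We will choose both sequences later. They increase by $0$ or $1$ at each step, $k_0=1$, and each index is used for at least two rounds. Put $t_j=h_0+\cdots+h_{j-1}$.

In round $j$ we extend each of the two words in all possible ways by words of its code, stopping according to the following rule.
\begin{itemize}
\item If $k_{j+1}=k_j$, stop as soon as the whole word has size at least $t_{j+1}$.
\item If $k_{j+1}>k_j$, stop as soon as the part added in this round has size at least $h_j$.
\end{itemize}
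The second rule makes the place where the codes change independent of the earlier rounds. Under either rule the probabilities of the extensions sum to $1$. By \eqref{eq:additive}, words of generation $j$ have size $t_j+O(1)$, with a constant depending only on the codes used so far.

A pair $(I,J)$ of generation $j$ has weight $e^{t_j}\pi(I)\pi(J)$ and state $M[I,J]$. We say that it \emph{hits} if $|\Phi_M|\leq e^{-t_j}$ somewhere on its rectangle. In that case its ancestors hit as well, and each of its rounds is a move by Lemma \ref{lem:basic}(\ref{it:bounded}). Call the move made in round $j$ \emph{forbidden} if it is $\ell$-exceptional for some integer $\ell\in[h_j,h_j^2]$. Let $\cX_j$ be the set of pairs of generation $j$ which hit and contain no forbidden move, and let $W_j$ be its total weight. Our goal is to keep $W_j$ positive. We will arrange that
\begin{equation}\label{eq:far}
d_\ell(M[I,J])\geq e^{-10\ell}\qquad\text{for }(I,J)\in\cX_j\text{ and }h_j\leq\ell\leq(h_j-1)^2.
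\end{equation}

\begin{lem}\label{lem:recursion}
For every $k$ there are $c_k\in(0,1)$ and $H_k$ with the following property. Suppose that $j\geq R_k$, that the rounds $j-R_k,\ldots,j+1$ use only codes of index $k-1$ or $k$, that $h_j\geq H_k$, and that \eqref{eq:far} holds for generation $j-R_k$. Then
\begin{equation}\label{eq:recursion}
W_{j+2}\geq2c_kW_{j+1}-e^{-\eps_kh_j}(W_j+W_{j-R_k}).
\end{equation}
\end{lem}

\begin{proof}
Drop the index $k$ and write $h=h_j$. Implied constants may depend on $k$. Subdivide each round into unit steps, as in Section \ref{sec:growth}. A segment which crosses a change of codes splits there into two moves, by Lemma \ref{lem:basic}(\ref{it:bounded}). Its weight is unambiguous because the two codes use different letters. By \eqref{eq:upper} and \eqref{eq:choice}, every sum occurring in (R2) over a period of at most $R+2$ rounds is at most $e^{\eps h}$, once $h$ is large.

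In particular, consider the hitting extensions of a given pair through at most $R+2$ rounds. By Lemma \ref{lem:repulsion} and $(*)$, those which contain a new forbidden move have relative weight at most
\begin{equation}\label{eq:forbidden}
O(h^2e^{-\sigma h/4+2\eps h})\leq e^{-\sigma h/8}.
\end{equation}

Define a product measure $\lambda$ on $[0,1]^2$ as follows. If $k_{j+1}=k_j$, form each coordinate from an infinite sequence of independent random words of its current code. Otherwise, use the current code until the size reaches $h$, and use the next code from then on. In both cases $\lambda$ is the same for all pairs in $\cX_j$, and its random sequences begin with each extension through one or two rounds with the prescribed probability. By \eqref{eq:code} and Lemma \ref{lem:basic}(\ref{it:count}), each factor of $\lambda$ gives mass $\ll\rho^{(1+\sigma)/2}$ to an interval of length $\rho$. Thus $\lambda(B(z,\rho))\ll\rho^{1+\sigma}$.

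Put $r=Ke^{-h_j}$ and $r'=K^{-1}e^{-h_j-h_{j+1}}$, for a large constant $K$. Take a pair in $\cX_j$ with state $N$. By \eqref{eq:phi} and Lemma \ref{lem:basic}(\ref{it:bounded}), its descendants in $\cX_{j+1}$ have relative weight $w_1\ll F_r(N)$. By \eqref{eq:phi} again, its hitting extensions through two rounds have relative weight $\gg F_{r'}(N)$. Let $E$ be the set of matrices satisfying \eqref{eq:loss}. If $N\notin E$, then \eqref{eq:forbidden} shows that the descendants in $\cX_{j+2}$ have relative weight at least
\[
2cw_1-O(e^{-\sigma h/8}),
\]
for some constant $0<c<1/2$. If $N\in E$, we only use $w_1\leq e^{\eps h}$. Summing over $\cX_j$ gives
\begin{equation}\label{eq:almost}
W_{j+2}\geq2cW_{j+1}-O(e^{-\sigma h/8})W_j-e^{\eps h}W_j(E),
\end{equation}
where $W_j(E)$ is the weight of the pairs in $\cX_j$ whose state lies in $E$.

Put $n=t_j-t_{j-R}=Rh+O(1)$ and $h'=\log(1/r')=2h+O(1)$. Then $\theta n/4\leq h'\leq\theta n$. By Lemma \ref{lem:average}(\ref{it:second}), the relevant bounded part of $E$ is covered by $e^{(3-\sigma/10)h'}$ balls of radius $e^{-h'}$. The extensions which lead from a given element of $\cX_{j-R}$ into $\cX_j$ form a $(\sigma,\eps)$-regular family of length $n$. Its initial state satisfies \eqref{eq:dioph}, by \eqref{eq:far} with $\ell=\lfloor n/100\rfloor$. Proposition \ref{prop:spread} gives
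\[
W_j(E)\leq e^{-\eps n}W_{j-R}\leq e^{-2\eps h}W_{j-R}.
\]
Substituting this into \eqref{eq:almost} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
We begin by starting the recursion. Let $\lambda$ be the product measure formed from $\cC_1$ and $\cD_1$. It satisfies $\lambda(B(z,\rho))\ll\rho^{1+\sigma_1}$. By Marstrand's theorem in Kaufman's form \cite{kaufman}, its image under $(x,y)\mapsto y-sx$ is absolutely continuous for almost every $s$. Therefore, for a set of $(s,t)\in(1,2)\times[-2,1]$ of positive area, the matrix $M_*=s^{-1/2}\mat st01$ satisfies
\[
0<\lim_{r\to0}F_r(M_*)<\infty.
\]
A bounded set contains $O(e^{14\ell})$ points of $\cQ_\ell$. So the set of $(s,t)$ with $d_\ell(M_*)\leq e^{-10\ell}$ has area $O(e^{-6\ell})$. By the Borel--Cantelli lemma we can fix $M_*$ as above with $d_\ell(M_*)>e^{-10\ell}$ for all large $\ell$.

Given a large integer $h$, take a neighbourhood $U$ of $M_*$ so small that every $M\in U$ satisfies
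\[
F_r(M)\asymp1\quad(e^{-(R_1+2)h}\leq r\leq1),\qquad d_\ell(M)>e^{-10\ell}\quad(h\leq\ell\leq h^2),
\]
with constants independent of $h$. Use $h_j=h$ and $k_j=1$ for $j\leq R_1+1$. As in the last proof, the first of these conditions shows that the hitting pairs of each generation $j\leq R_1+1$ have weight $\asymp1$. By \eqref{eq:forbidden}, $W_j\asymp1$ for these $j$, again uniformly in $h$.

We may decrease the constants $c_k$ of Lemma \ref{lem:recursion}. Do this so that they are nonincreasing, and so that $W_{j+1}\geq c_1W_j$ for $j\leq R_1$ and all large $h$. Then increase $H_k$ so that
\begin{equation}\label{eq:threshold}
2e^{-\eps_kH_k}c_k^{-R_k-1}\leq c_k.
\end{equation}
Finally, fix a large $h\geq H_1$ and the corresponding $U$.

Let $M\in U$ be irrational. Then all states are irrational, so $d_\ell$ is positive at each of them. Suppose that the rounds keep a constant length $h'$, and let $h'\leq\ell\leq(h')^2$. A move which is not forbidden either multiplies $d_\ell$ by at least $e^{h'/2}$ or ends with $d_\ell\geq e^{-10\ell}$. Each generation is finite. So after finitely many rounds all states in $\cX_j$ satisfy $d_\ell\geq e^{-10\ell}$ for all these $\ell$, and this persists as long as $h_j\leq\ell$. Only then do we increase the length to $h'+1$. In this way \eqref{eq:far} holds for every $j$, and $h_j\to\infty$. We pass from the codes of index $k-1$ to those of index $k$ once the former have been used for $R_k+2$ rounds of length at least $H_k$. Thus $k_j\to\infty$.

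We claim that $W_{j+1}\geq c_{k_j}W_j$ for all $j$. This is known for $j\leq R_1$. Suppose that it holds up to some $j\geq R_1$, and put $k=k_{j+1}$. Then
\[
W_j+W_{j-R_k}\leq2c_k^{-R_k-1}W_{j+1},
\]
and \eqref{eq:recursion} and \eqref{eq:threshold} give $W_{j+2}\geq c_kW_{j+1}$. This proves the claim.

In particular, no $\cX_j$ is empty. By K\H{o}nig's lemma there is an infinite line of descent through these sets. Its rectangles shrink to a point $(x,y)$ with $\Phi_M(x,y)=0$. The partial quotients of $x$ consist of finitely many letters from $A_1$, then finitely many from $A_2$, and so on. They tend to infinity because the sets $A_k$ are disjoint. The same applies to $y$ and the sets $B_k$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mobius} and \ref{thm:interval}}

\begin{proof}[Proof of Theorem \ref{thm:mobius}]
By Serret's theorem, irrational numbers in one $\Gamma$-orbit have the same partial quotients, up to a shift and finitely many changes. So we may rescale $M$ and multiply it on either side by elements of $\Gamma$. In particular, we may assume that $M\in\mathrm{SL}_2(\R)$.

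Ratner's theorem \cite{ratner} implies that every orbit of the diagonal copy of $\mathrm{SL}_2(\R)$ on $(\mathrm{SL}_2(\Z)\backslash\mathrm{SL}_2(\R))^2$ is either dense or closed with finite volume. For the orbit of $(1,M)$, the second alternative means that $M$ commensurates $\mathrm{SL}_2(\Z)$, that is, that $M$ is rational. Hence this orbit is dense, and so $\mathrm{SL}_2(\Z)M\mathrm{SL}_2(\Z)$ is dense in $\mathrm{SL}_2(\R)$. It therefore meets $U$, and Proposition \ref{prop:open} applies.
\end{proof}

The first part of Theorem \ref{thm:main} follows by taking $M_\alpha=\mat{-1}\alpha01$ for irrational $\alpha$. For rational $\alpha$ it is trivial, since $\Q\subseteq G(A)$.

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Take $U$, $s$ and $t$ from Proposition \ref{prop:open} with $B=A$. For $a,a',b\in A$ and $k\geq1$ consider the words
\[
I=(a,b,a',b)^k(a,b),\qquad J=(a,a',b,b)^k(b).
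\]
As $b\to\infty$ we have $q_J/q_I\to a^{-1}(1+1/(aa'))^k$. Fixing $a$ and choosing in turn $a'$, $k$ and $b$, we can make $(q_J/q_I)^2$ as close to $s$ as we like, with $b$ as large as we like. The numbers of letters in $I$ and $J$ have opposite parity. So the equation $g_Ix+g_Jy=\alpha$ reads
\[
\frac y{1+vy}=\Bigl(\frac{q_J}{q_I}\Bigr)^2\frac x{1+ux}\pm q_J^2(\alpha-x_I-x_J),\qquad0\leq u,v\leq1/b.
\]
The last term is close to $t$ for all $\alpha$ in some open interval. Thus, for suitable $I$ and $J$, one of $\pm M_\alpha[I,J]$ lies in $U$ throughout this interval. For irrational $\alpha$, Proposition \ref{prop:open} provides $x$ and $y$, and $\alpha=g_Ix+g_Jy$ is the required decomposition.
\end{proof}

\section{Convergent series and rational numbers}\label{sec:negative}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Removing finitely many elements of $A$ does not change $G(A)$, so we may assume that $\sum_{a\in A}1/a\leq1/2$. Then $\sum_I1/q_I\leq2$, where $I$ runs over all words with letters in $A$. Also $A(X):=\#(A\cap[1,X])=o(X)$. Let $E$ be the set of irrationals in $(0,1)$ with all partial quotients in $A$. We claim that $E$ can be covered by $o(X)$ intervals of length $X^{-2}$.

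Given $x\in E$, let $I$ be its longest prefix with $q_I<X$, and let $a$ be the next letter. Then $|x-x_{Ia}|\leq X^{-2}$. Fix $L\geq1$. For a given $I$, the points $x_{Ia}$ with $a>LX/q_I$ lie within $1/(LXq_I)$ of $x_I$. So the number of intervals needed, divided by $X$, is
\[
\ll\sum_{q_I<X}\frac1{q_I}\Bigl(\frac1L+\frac{A(LX/q_I)+1}{X/q_I}\Bigr).
\]
The last fraction is at most $L+1$, and it tends to zero for each fixed $I$. By dominated convergence the upper limit of the sum is at most $2/L$. As $L$ is arbitrary, the claim follows.

Consequently, the sum of two Lipschitz images of $E$ is covered by $o(X^2)$ intervals of length $O(X^{-2})$, and so has measure zero. The set $G(A)$ is contained in the union of $\Q$ and the countably many sets $a_0+g_IE$. Hence $G(A)+G(A)$ has measure zero.
\end{proof}

We finish by showing that the irrationality assumptions are necessary.

\begin{lem}\label{lem:rational}
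Let $A$ be the set of primes. If $\beta,\gamma\in G(A)$ are irrational and $\beta+\gamma$ is rational, then $\beta+\gamma$ is an integer.
\end{lem}

\begin{proof}
Write $\beta+\gamma=c/d$ in lowest terms, and put $P=\mat{-d}c0d$. Let $v_n$ and $w_n$ be the vectors formed by the numerator and denominator of the $n$th convergents of $\beta$ and $\gamma$. A convergent $p/q$ of $\beta$ has error $o(q^{-2})$. So by Legendre's criterion, $c/d-p/q$ is a convergent of $\gamma$ when $q$ is large. The same holds with $\beta$ and $\gamma$ interchanged. This correspondence preserves the errors, and hence the order of the convergents. Therefore $Pv_n=k_nw_{n+h}$ for all large $n$, with a fixed integer $h$ and positive integers $k_n$.

Taking determinants gives $k_nk_{n+1}=d^2$, so $k_{n+1}=k_{n-1}$. Comparing the recurrences for $v_n$ and $w_n$, we obtain
\[
k_{n+1}\,a_{n+h+1}(\gamma)=k_n\,a_{n+1}(\beta).
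\]
For large $n$ both partial quotients are primes greater than $d^2$, so they are equal. Hence $k_n=k_{n+1}=d$. Since $v_n,v_{n+1}$ form a basis of $\Z^2$, every entry of $P$ is divisible by $d$, and so $d=1$.
\end{proof}

\end{document}
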